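\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}

\newtheorem{Thrm}{Theorem}[section]
\newtheorem{Prop}[Thrm]{Proposition}
\newtheorem{Fact}[Thrm]{Fact}
\newtheorem{Lem}[Thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thrm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thrm]{Remark}

\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Aut}{\underline{\mathrm{Aut}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}

\title[Stable sheaves over quasi-polarized surfaces]{A short construction of relative moduli spaces of stable sheaves over quasi-polarized surfaces}
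\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Makarova's theorem that slope stable sheaves have a relative good moduli space over the stack of quasi-polarized projective surfaces, and that its fibers are schemes. The proof rests on an elementary lower bound for slopes of quotients. It needs neither walls nor an existence criterion for good moduli spaces, and it does not assume that semistable sheaves are stable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Marian and Oprea \cite{MO} approach Strange Duality on a generic K3 surface by deforming from an elliptic one. For this they need moduli spaces of stable sheaves that vary with the surface. In degree two, the relevant elliptic surfaces are only \emph{quasi-polarized}: the chosen line bundle is big and nef, but not ample. A family of such surfaces need not have any relatively ample line bundle, even locally on the base, so the usual relative GIT construction is unavailable. Makarova \cite{Mak} showed that relative moduli spaces exist nevertheless. Our purpose is to give a simpler proof of her main theorem, in the following form.

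\begin{Thrm}[\emph{cf.} {\cite[Theorem~1.1]{Mak}}]\label{main}
Let $\Kc$ be a stack of quasi-polarized projective surfaces, with universal family $(\Xc,\Hc)$. Fix a class $v$, and let $\Qc\to\Kc$ be the stack of slope stable sheaves of class $v$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The stack $\Qc$ is algebraic and locally of finite type over $\Kc$.
\item There is a relative good moduli space $\nu:\Qc\to\Mc$. That is, $\Mc$ is an algebraic stack, representable by algebraic spaces over $\Kc$, the morphism $\nu$ is good, and $\Qc_K\to\Mc_K$ is a good moduli space for every scheme $K\to\Kc$. Moreover, $\nu$ is a $\Gm$-gerbe.
\item For every geometric point $x=[X,H]$ of $\Kc$, the fiber $\Mc_x$ is a scheme. It is the coarse moduli scheme of $H$-stable sheaves of class $v$ on $X$.
\end{enumerate}
\end{Thrm}

The only earlier proof that we know is the one in \cite{Mak}, where it is also assumed that semistable sheaves of class $v$ are stable. That proof trades $H$ for a nearby ample class, using local finiteness of walls (and hence the Bogomolov inequality) uniformly over strata of the base. It then produces good moduli spaces over charts of $\Kc$ from the criterion of Alper, Halpern-Leistner and Heinloth \cite{AHH}, and glues them.

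We replace the walls by one observation. If $G$ is a quotient of $F$ and $D$ is a curve, then $h^1(G|_D)\le h^1(F|_D)$, which bounds the $D$-slope of a torsion-free $G$ from below. Write $mH=A+E$, with $A$ very ample and $E$ effective. The bound for $D=E$ shows that Grothendieck's lemma applies to $H$-destabilizing quotients, and this leads to (i). The bound for $D=A$ shows that each $H$-stable sheaf is stable for some ample class. That class may depend on the sheaf, but being a scheme is a local property, so this suffices for (iii). For (ii), we divide the arrows of $\Qc$ by scalars, over all of $\Kc$ at once.

\begin{Rem}
Several steps are adapted from earlier work. The division of openness into a generic statement and a specialization statement follows \cite[\S2.1]{Mak}, and Lemma~\ref{special} is a version of her Lemma~2.4. The Quot scheme argument in Lemma~\ref{generic} is the classical one for ample classes; see \cite{Mar} and \cite[Proposition~2.3.1]{HL}. Bigness is used to bound destabilizing classes on a fixed variety by Greb, Kebekus and Peternell \cite{GKP}. Lemma~\ref{perturb} is well known; see \cite[Proposition~4.17]{GKPT} and \cite[Lemma~1.3]{Lan}. Dividing by scalars is the rigidification of Abramovich, Corti and Vistoli \cite[\S5]{ACV}. Lieblich and Olsson \cite[\S3]{LO} use it over the stack of polarized K3 surfaces, and the algebraic space of simple sheaves goes back to Altman and Kleiman \cite{AK}. We include proofs of all these steps.
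\end{Rem}

\subsubsection*{Outline of the paper}
Section~\ref{sec:main} contains the whole proof of Theorem~\ref{main}. Besides foundational material and Kodaira's lemma, it uses three classical results, stated as Facts~\ref{groth}, \ref{coh} and~\ref{ample}. Section~\ref{sec:comp} gives two complements that the proof does not need: projectivity of the fibers, and descent of the line bundles used in Strange Duality.

\subsubsection*{Conventions}
The ground field is algebraically closed of characteristic zero. A \emph{surface} is an integral projective scheme of dimension two over an algebraically closed extension field; it may be singular. We write line bundles additively. A \emph{family of quasi-polarized surfaces} is a flat, proper, finitely presented morphism, representable by algebraic spaces, together with a line bundle, such that each geometric fiber is a surface on which the line bundle is big and nef. The stack $\Kc$ can be any locally Noetherian algebraic stack carrying such a family. A \emph{family of sheaves} is finitely presented and flat over the base. Sheafification and stackification refer to the fppf topology.

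As in \cite{Mak}, slope means degree divided by rank, so the \emph{class} $v$ has rank $r>0$. For smooth surfaces, $v$ may be a Chern character, taken numerically or in cohomology, or a topological K-theory class, with or without fixed determinant. In Section~\ref{sec:main} we use only that having class $v$ defines a locally closed substack of the stack of sheaves of rank $r$, and any such condition is allowed.

\section{The relative moduli space of stable sheaves}\label{sec:main}

We first prove the slope estimate and deduce that stability is open. Then we construct $\Mc$ and cover each of its fibers by schemes.

\subsection{Slopes of quotients}

For a line bundle $L$ and a coherent sheaf $G$ on a surface $X$, put
\begin{equation}\label{deg}
\deg_L G=\chi(G)-\chi(G(-L))-\rk G\cdot\bigl(\chi(\Oc_X)-\chi(\Oc_X(-L))\bigr),
\end{equation}
and put $\mu_L(G)=\deg_L G/\rk G$ if $\rk G>0$. On a smooth surface, Riemann--Roch gives $\deg_LG=c_1(G)\cdot L$. On any surface, the integer $\deg_LG$ is additive in $G$ and in $L$, and for a torsion sheaf it is the degree of $L$ on the associated effective $1$-cycle \cite[Chapter~I, \S2]{Kle}. In a family of sheaves on quasi-polarized surfaces, degree and rank are locally constant. Indeed, both are computed by Euler characteristics, the rank from the leading coefficient $\rk G\cdot H^2/2$ of $\chi(G(nH))$.

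\begin{Def}
Let $H$ be nef and let $F$ have rank $r>0$. The sheaf $F$ is \emph{$H$-stable} if it is torsion-free and $\mu_H(G)>\mu_H(F)$ for all quotients $G$ with $0<\rk G<r$. Semistability is defined with $\ge$. A quotient $F\to G$ is \emph{destabilizing} if its kernel is nonzero, $\rk G>0$ and $\mu_H(G)\le\mu_H(F)$.
\end{Def}

Since $H$ is nef, dividing a sheaf by its torsion does not increase its slope. Hence $F$ fails to be stable exactly when it has a destabilizing quotient, and this quotient can be chosen torsion-free. This includes the case in which $F$ itself has torsion.

\begin{Lem}\label{key}
Let $D$ be an effective Cartier divisor on a surface $X$, and let $G\ne0$ be a torsion-free quotient of a coherent sheaf $F$. Then
\[
\mu_D(G)\ge -c(F,D),\qquad\text{where}\quad c(F,D)=h^1(F|_D)+\chi(\Oc_D).
\]
\end{Lem}

\begin{proof}
The map $G(-D)\to G$ is injective, so \eqref{deg} gives $\mu_D(G)=\chi(G|_D)/\rk G-\chi(\Oc_D)$. As $\dim D\le1$, the surjection $F|_D\to G|_D$ is surjective on $H^1$. Thus $\chi(G|_D)\ge-h^1(F|_D)$.
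\end{proof}

\begin{Lem}\label{perturb}
Let $H$ be nef, let $A$ be a very ample effective divisor, and let $F$ be $H$-stable. Then $F$ is stable for the ample class $nH+A$ when $n\gg0$. In particular, all endomorphisms of $F$ are scalars.
\end{Lem}

\begin{proof}
Let $G$ be a torsion-free quotient with $0<\rk G<r$. Degrees are integers, so $\mu_H(G)-\mu_H(F)\ge1/r^2$. By Lemma~\ref{key},
\[
\mu_{nH+A}(G)-\mu_{nH+A}(F)\ge n/r^2-c(F,A)-\mu_A(F).
\]
The right side does not depend on $G$ and is positive for large $n$. Sheaves that are stable for an ample class are simple \cite[Corollary~1.2.8]{HL}.
\end{proof}

\subsection{Openness of stability}

\begin{Fact}[Grothendieck's lemma; {\cite[\S2]{Gro}, \cite[Lemma~1.7.9]{HL}}]\label{groth}
Let $X\to S$ be a flat projective family of surfaces over a Noetherian scheme, with a relatively very ample line bundle $A$. Fix a coherent sheaf $F$ on $X$ and a constant $C$. Then only finitely many Hilbert polynomials occur among the torsion-free quotients $G\neq0$ of geometric fibers of $F$ with $\mu_A(G)\le C$.
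\end{Fact}

In this subsection, $(X,H)$ is a family of quasi-polarized surfaces over a Noetherian scheme $S$, and $F$ is a family of sheaves of rank $r>0$ on it. Let $N\subset S$ be the set of points at which the geometric fiber of $F$ is not $H$-stable. In the Quot scheme of a geometric fiber, the destabilizing quotients form an open and closed subscheme. Their existence is therefore unaffected by enlarging the algebraically closed field, so the formation of $N$ commutes with base change.

\begin{Lem}\label{generic}
If $S$ is integral and $N$ is dense, then $N$ contains the generic point.
\end{Lem}

\begin{proof}
By Kodaira's lemma \cite[Corollary~2.2.7]{Laz}, on the geometric generic fiber we can write $mH=A+E$, with $m>0$, $A$ very ample and $E$ an effective Cartier divisor. These data, and the projective embedding given by $A$, are defined over a finite extension of the function field. Neither the hypothesis nor the conclusion changes if we replace $S$ by a dense open subset or by an integral finite cover. After spreading out, we may thus assume that $X$ is a projective $S$-scheme, that $A$ is relatively very ample, and that $mH=A+E$ for a relative effective Cartier divisor $E$. By generic flatness and semicontinuity, we may also assume that $c(F_s,E_s)$ is a constant $c$.

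Let $s$ be a geometric point and $G$ a torsion-free destabilizing quotient of $F_s$. Lemma~\ref{key} gives
\[
\mu_A(G)=m\,\mu_H(G)-\mu_E(G)\le m\,\mu_H(F_s)+c,
\]
and the right side does not depend on $s$. By Fact~\ref{groth}, these quotients have finitely many Hilbert polynomials with respect to $A$. The union of the corresponding relative Quot schemes is proper over $S$. The destabilizing quotients form an open and closed subscheme of it, whose image is $N$. So $N$ is closed, and being dense it equals $S$.
\end{proof}

\begin{Lem}\label{special}
The set $N$ is closed under specialization.
\end{Lem}

\begin{proof}
Let $s\in N$ specialize to $t\ne s$. There is a destabilizing quotient $F_K\to G_K$ over a finite extension $K$ of $\kappa(s)$. Choose a discrete valuation ring $R$ with fraction field $K$ and a map $\Spec R\to S$ that extends $\Spec K\to S$ and sends the closed point to $t$ \cite[Tag~054F]{Stacks}. Let $j:X_K\to X_R$ be the inclusion, and let $G$ be the image of $F_R\to j_*G_K$.

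The coherent sheaf $G$ has no $R$-torsion, so it is flat over $R$. Hence its closed fiber has the same rank and slope as $G_K$, and the kernel of $F_R\to G$ restricts to the kernel on the closed fiber. This restriction is nonzero by Nakayama's lemma: the support of the kernel is nonempty and proper over $R$, so it meets the closed fiber. Thus $t\in N$.
\end{proof}

\begin{Prop}\label{open}
The set $N$ is closed. In other words, $H$-stability is open in families.
\end{Prop}

\begin{proof}
Let $Z$ be an irreducible component of the closure of $N$, with its reduced structure. Then $N\cap Z$ is dense in $Z$. By Lemma~\ref{generic} it contains the generic point of $Z$, and by Lemma~\ref{special} it is all of $Z$.
\end{proof}

\begin{Fact}[{\cite[Tags~09DS, 0DLY, 0DLZ]{Stacks}}]\label{coh}
For a proper, finitely presented morphism of algebraic spaces $X\to S$, the stack of families of sheaves on $X/S$ is algebraic and locally of finite presentation over $S$. Its diagonal over $S$ is affine and of finite presentation.
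\end{Fact}

Apply this over a smooth atlas of $\Kc$. It shows that the stack $\Cc$ of all families of sheaves of class $v$ on $\Xc/\Kc$ is algebraic and locally of finite type over $\Kc$. In particular, $\Cc$ is covered by smooth Noetherian charts. Proposition~\ref{open}, applied to these charts, shows that $\Qc$ is an open substack of $\Cc$.

\subsection{The good morphism}

\begin{Def}[Alper \cite{Alp}]
A quasi-compact, quasi-separated morphism $\nu$ of algebraic stacks is \emph{good} if $\nu_*$ is exact on quasi-coherent sheaves and $\Oc\to\nu_*\Oc$ is an isomorphism. It is a \emph{good moduli space} if, in addition, its target is an algebraic space.
\end{Def}

\begin{Lem}\label{aut}
For a family $F$ of stable sheaves over a scheme $T\to\Kc$, the map $\mathbb{G}_{m,T}\to\Aut(F)$ is an isomorphism.
\end{Lem}

\begin{proof}
Let $t=\Spec\Omega$ be a geometric point of $T$. By Lemma~\ref{perturb} and flat base change, $\End(F_t\otimes_\Omega B)=B$ for every $\Omega$-algebra $B$. So the map is an isomorphism on geometric fibers. Both sides are finitely presented $T$-schemes by Fact~\ref{coh}, and the source is flat. The fiberwise criterion \cite[Corollaire~17.9.5]{EGA} now applies.
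\end{proof}

An object of $\Qc(T)$ is a map $T\to\Kc$ together with a family of stable sheaves on $\Xc_T$. Keep these objects, and identify two isomorphisms when they differ by multiplying the sheaf by a unit of $\Oc_T$. This respects composition, because scalars commute with isomorphisms. We define $\Mc$ to be the stackification of the resulting fibered category. It comes with morphisms $\Qc\xrightarrow{\nu}\Mc\to\Kc$, and its formation commutes with base change on $\Kc$.

\begin{Prop}\label{gerbe}
The stack $\Mc$ is algebraic, and it is representable by algebraic spaces over $\Kc$. The morphism $\nu$ is a $\Gm$-gerbe, and every base change of $\nu$ is good.
\end{Prop}

\begin{proof}
Choose a smooth atlas $U\to\Qc$ and put $R=U\times_\Qc U$. Scalars act freely on $R$. Hence $R/\Gm$ is an algebraic space and $R\to R/\Gm$ is a $\Gm$-torsor \cite[Tag~06PH]{Stacks}. The two smooth projections $R\to U$ descend to smooth morphisms $R/\Gm\to U$. By construction, $\Mc$ is the quotient stack of the smooth groupoid $R/\Gm\rightrightarrows U$, so it is algebraic with atlas $U$ \cite[Tag~04TK]{Stacks}. Its automorphism groups relative to $\Kc$ are locally of the form $\Aut(F)/\Gm$. They are trivial by Lemma~\ref{aut}, which gives representability.

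Let $F$ be the family over $U$. Then $\Qc\times_\Mc U$ classifies the families that are isomorphic to $F$ locally on the base, so it is $B\Aut(F)=B\Gm\times U$. Thus $\nu$ is a $\Gm$-gerbe. A quasi-coherent sheaf on $B\Gm\times U$ is a $\mathbb Z$-graded quasi-coherent sheaf on $U$, and pushforward to $U$ takes its part of degree zero. This functor is exact and sends $\Oc$ to $\Oc$. By flat base change along the cover $U\to\Mc$, the morphism $\nu$ is good. The same argument applies to any base change of $\nu$.
\end{proof}

\subsection{The fibers are schemes}

\begin{Fact}[Gieseker, Maruyama, Simpson; {\cite[Theorem~1.21]{Sim}, \cite[\S4.3]{HL}}]\label{ample}
Let $L$ be an ample line bundle on a surface. Gieseker semistable sheaves with a fixed Hilbert polynomial have a projective moduli scheme. An open subscheme of it represents the sheafified functor of isomorphism classes of families of Gieseker stable sheaves.
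\end{Fact}

Slope stability is open and implies Gieseker stability. So the sheafified functor of slope $L$-stable families is a scheme $M(L)$. It is a disjoint union of quasi-projective schemes, indexed by the Hilbert polynomial.

\begin{Lem}\label{scheme}
For a geometric point $x=[X,H]$ of $\Kc$, the algebraic space $\Mc_x$ is a scheme.
\end{Lem}

\begin{proof}
By construction and Lemma~\ref{aut}, $\Mc_x$ is the sheafified functor of isomorphism classes of $H$-stable families of class $v$ on $X$. Fix a very ample divisor $A$. For $n\ge1$, let $W_n\subset\Mc_x$ be the subsheaf of families that are also $(nH+A)$-stable. By Proposition~\ref{open} for $nH+A$, it is open in $\Mc_x$. By Proposition~\ref{open} for $H$, it is also open in the subscheme of $M(nH+A)$ parametrizing sheaves of class $v$. So $W_n$ is a scheme. By Lemma~\ref{perturb}, the $W_n$ cover $\Mc_x$.
\end{proof}

\subsection{Proof of the main theorem}

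\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) holds because $\Qc$ is open in $\Cc$, and part (ii) is Proposition~\ref{gerbe}. The fiber $\Mc_x$ is a scheme by Lemma~\ref{scheme}. As the sheafification of the moduli functor, it is universal for maps from that functor to algebraic spaces, and its geometric points are the isomorphism classes of stable sheaves. This proves (iii).
\end{proof}

\section{Projectivity and theta line bundles}\label{sec:comp}

In this section the surfaces are smooth and $v$ is a numerical Chern character.

\subsection{Projectivity of the fibers}

When semistability implies stability, the proof of \cite[Lemma~2.18]{Mak} also identifies $\Mc_x$ with a moduli space for a single ample class. For completeness we recover this, by the usual wall estimate (\emph{cf.} \cite[\S4.C]{HL}). Write $\Delta=2rc_2-(r-1)c_1^2$ for the discriminant. Bogomolov's inequality says that $\Delta\geq0$ for a sheaf that is slope semistable for an ample class \cite[Theorem~3.4.1]{HL}.

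\begin{Prop}
Let $A$ be very ample on $X$, and let $n\ge1$ satisfy $4n^2>r^2\Delta(v)(H\cdot A)^2$. Then $\Mc_x=W_n$, so $\Mc_x$ is quasi-projective. If all $H$-semistable sheaves of class $v$ are stable, then $\Mc_x$ is the projective Gieseker moduli scheme of class $v$ for $nH+A$.
\end{Prop}

\begin{proof}
The case $r=1$ is clear. Let $F$ be torsion-free of class $v$ and rank $r\ge2$. For torsion-free quotients $G$ with $0<\rk G<r$ and for $t\ge0$, put
\[
\xi_G=r\,c_1(G)-\rk G\cdot c_1(F),\qquad L_t=H+tA,\qquad \varphi(t)=\inf_G\,\xi_G\cdot L_t .
\]
Apply Lemma~\ref{key} to $A$ and to an effective multiple of $H$. It shows that the pairs $(\xi_G\cdot H,\xi_G\cdot A)\in\mathbb Z^2$ are bounded below, so each dominates one of finitely many minimal pairs. Thus $\varphi$ is a minimum of finitely many affine functions. It is positive where $F$ is $L_t$-stable, and negative where $F$ is not $L_t$-semistable.

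Suppose that $\varphi(0)\ne0$ and that $\varphi$ has a zero. Let $t$ be the least one. The affine piece just to the left of $t$ gives a quotient $G$ such that $\xi=\xi_G$ satisfies $\xi\cdot L_t=0$ and $\xi\cdot H\ne0$. In particular, $t$ is rational. The sheaf $F$ is $L_t$-semistable, and so are $G$ and the kernel $F'$, since they have the same slope. Bogomolov's inequality and the identity
\[
\frac{\Delta(F)}{r}=\frac{\Delta(F')}{\rk F'}+\frac{\Delta(G)}{\rk G}-\frac{\xi^2}{r\,\rk F'\,\rk G}
\]
give $-\xi^2\le r^2\Delta(v)/4$. By the Hodge index theorem, $L_t^\perp$ is negative definite. Apply Cauchy--Schwarz there to $\xi$ and the projection of $H$. Since $L_t^2\ge1$, we get
\[
1\le(\xi\cdot H)^2\le(-\xi^2)\,t^2\,\frac{(H\cdot A)^2-H^2A^2}{L_t^2}\le\frac{r^2\Delta(v)(H\cdot A)^2}{4}\,t^2 .
\]
So $t>1/n$. Hence $\varphi(1/n)$ has the sign of $\varphi(0)$ whenever $\varphi(0)\ne0$.

It follows that $H$-stability implies $(nH+A)$-stability, which gives $\Mc_x=W_n$. It also follows that $(nH+A)$-semistability implies $H$-semistability. Under the extra hypothesis these four conditions coincide, and so they agree with Gieseker stability and semistability for $nH+A$. Fact~\ref{ample} finishes the proof.
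\end{proof}

\subsection{Descending theta line bundles}

The gerbe structure also shortens the descent step \cite[Lemma~3.2]{Mak} in the construction of the Strange Duality morphism. What remains is the standard weight computation (\emph{cf.} \cite[\S8.1]{HL}). Let $\Fc$ be the universal sheaf on $\Qc\times_\Kc\Xc$, and let $p$ and $q$ be the two projections.

\begin{Lem}
Let $w$ be a perfect complex on $\Xc$ with $\chi(v\otimes w)=0$ on every fiber. Then $\Lc=\det Rp_*(\Fc\otimes^{L}Lq^*w)$ is the pullback of a line bundle on $\Mc$.
\end{Lem}

\begin{proof}
Scalars act with weight one on the perfect complex $Rp_*(\Fc\otimes^LLq^*w)$, whose rank is $\chi(v\otimes w)=0$. So they act trivially on $\Lc$. After restricting to $B\Gm\times U$, we see that $\nu_*\Lc$ is a line bundle and that $\nu^*\nu_*\Lc\to\Lc$ is an isomorphism.
\end{proof}

\end{document}
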